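\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\I{\mathrm i}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cI{\mathcal I}
\def\dbar{\bar\partial}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\supp}{supp}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Linear resolvent growth and lacunary spectra]{When does linear resolvent growth imply similarity? Indefinite Sturm--Liouville operators and lacunary spectra}
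\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=JL$ be an indefinite Sturm--Liouville operator with finitely many turning points. If $A$ is similar to a normal operator, then it has linear resolvent growth. The converse is known for several classes of operators, mostly with $L\ge0$.

We determine how much negative spectrum can be allowed. If the negative spectrum of $L$ is a lacunary set of finite order, then linear resolvent growth implies similarity. For every compact set $E\subset(-\infty,0]$ which is not lacunary, the implication fails for an operator $(\sgn x)(-d^2/dx^2+q)$ with bounded $q$ whose half-line Dirichlet problems have their negative spectra in $E$. We also describe all bounded normal operators for which the implication holds for every finite rank perturbation: they are exactly those with lacunary spectrum.
\end{abstract}

\maketitle

\section{Introduction}

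Consider the spectral problem
\be\label{eq:sp}
-(py')'+qy=\lambda\,r\,y,\qquad x\in\cI,
\ee
on a finite or infinite open interval. The coefficients $1/p,q,r\in L^1_{\rm loc}(\cI)$ are real, $p>0$ and $r\neq0$ a.e., and $r$ changes sign at finitely many points $x_1<\dots<x_n$. Let $L$ be a self-adjoint realization of $|r|^{-1}(-\frac{d}{dx}p\frac d{dx}+q)$ in $L^2_{|r|}(\cI)$ with separated boundary conditions, and let $J$ be multiplication by $\sgn r$. The operator of the problem \eqref{eq:sp} is $A=JL$.

A basic question, raised by the theory of two-way diffusion \cite{Be}, is whether $A$ is similar to a self-adjoint or at least to a normal operator. If the spectrum is discrete, the latter means that the eigenfunctions form a Riesz basis. Volkmer \cite{Vol} showed that the answer can be negative, and Parfenov \cite{Par} found the odd weights for which it is positive. An evident necessary condition is \emph{linear resolvent growth} (LRG): $\rho(A)\ne\emptyset$ and
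\be\label{eq:lrg}
\|(A-\lambda)^{-1}\|\le\frac{K}{\dist(\lambda,\sigma(A))},\qquad(\lambda\in\rho(A)).
\ee
If the spectrum is real, then $\dist(\lambda,\sigma(A))$ can be replaced by $|\im\lambda|$ (see Section \ref{ss:op}).

Kostenko \cite{Ko1} proved that LRG implies Volkmer's inequality, and deduced that LRG is equivalent to the Riesz basis property for $-y''=\lambda ry$ with an odd weight and one turning point. In \cite{Ko2} he extended the equivalence to singular problems with $L\ge0$ and even $p,q,|r|$. \'Curgus, Derkach and Trunk \cite{CDT} removed the symmetry, still for $L\ge0$ and one turning point, under a sign condition on the real parts of the $m$-functions. Without nonnegativity much less is known. Karabash and Malamud \cite{KM} reduced the problem for $(\sgn x)(-d^2/dx^2+q)$ to weighted estimates of Cauchy integrals and solved it for finite-zone potentials. There, too, LRG turns out to be sufficient \cite{KK}. Potentials with $\int(1+|x|)|q|\,dx<\infty$ are treated in \cite{KKM}. We know of no published indefinite Sturm--Liouville operator which has LRG but is not similar to a normal operator.

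The same question has been studied in perturbation theory. Benamara and Nikolski \cite{BN} proved that LRG implies similarity to a normal operator for contractions which are finite rank perturbations of unitary operators and whose spectrum does not cover the disc. Nikolski and Treil \cite{NT} showed that every unitary or self-adjoint operator with a nontrivial absolutely continuous part has a rank one perturbation for which the implication fails. Their theorem does not cover singular spectra.

Our aim is to find the exact range of validity of the resolvent test in both problems. The answer is given by one geometric notion.

\begin{definition}
Let $0<\eta\le\frac12$. An \emph{$\eta$-Cantor set of depth $0$} is a one-point subset of $\C$. An \emph{$\eta$-Cantor set of depth $k+1$} is a union of two disjoint $\eta$-Cantor sets $C',C''$ of depth $k$, its \emph{halves}, such that
\[
\max(\diam C',\diam C'')\le\eta\,\dist(C',C'').
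\]
The \emph{depth} $\dep E$ of a set $E\subset\C$ is the supremum of the depths of its $\frac12$-Cantor subsets, and $\dep\emptyset=-1$. We call $E$ \emph{lacunary} if $\dep E<\infty$.
\end{definition}

This is a form of the lacunarity of finite order used in harmonic analysis \cite{SS,Ba}. Finite sets, $\{2^{-j}\}$ and $\{2^{-j}+2^{-k}\}$ are lacunary. Intervals and $\{j^{-2}\}$ are not.

\begin{theorem}\label{th:A}
Suppose that $\sigma(L)\cap(-\infty,0)$ is lacunary. Then $A$ is similar to a normal operator if and only if it satisfies the LRG condition. In particular, $A$ is similar to a self-adjoint operator if and only if $\sigma(A)\subset\R$ and $\|(A-\lambda)^{-1}\|\le K/|\im\lambda|$ for all nonreal $\lambda$.
\end{theorem}

Here $L$ need not be semibounded, and $A$ may have infinitely many nonreal eigenvalues. Let $L_0$ be obtained from $L$ by imposing Dirichlet conditions at the turning points. The negative spectra of $L$ and $L_0$ are lacunary or not simultaneously (see Section \ref{ss:krein}).

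\begin{theorem}\label{th:B}
Let $E\subset(-\infty,0]$ be compact and not lacunary. Then there is a real $q\in L^\infty(\R)$ such that $\sigma(L_0)\subset E\cup[0,\infty)$ and the operator
\be\label{eq:sgn}
A=(\sgn x)\Big(-\frac{d^2}{dx^2}+q(x)\Big)
\ee
has real spectrum and satisfies the LRG condition, but is not similar to a self-adjoint operator.
\end{theorem}

Thus, for a compact set $E\subset(-\infty,0]$, \emph{the resolvent test is valid for all problems \eqref{eq:sp} with $\sigma(L_0)\subset E\cup[0,\infty)$ if and only if $E$ is lacunary.} For example, it is valid if the negative eigenvalues form a geometric progression, and it can fail if they belong to the Coulomb series $\{-j^{-2}\}$. This is a statement about classes of operators: as the finite-zone case shows, the test may remain valid in a subclass with a non-lacunary negative spectrum.

\begin{theorem}\label{th:C}
For a bounded normal operator $N$ the following are equivalent:
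\begin{enumerate}
\item[(i)] every finite rank perturbation of $N$ which satisfies the LRG condition is similar to a normal operator,
\item[(ii)] the same is true for rank one perturbations,
\item[(iii)] $\sigma(N)$ is lacunary.
\end{enumerate}
\end{theorem}

The paper is organized as follows. Section \ref{sec:pre} collects facts on differential operators, $m$-functions and lacunary sets. In Section \ref{sec:sq} we prove that, for a finite rank perturbation of a normal operator, resolvent bounds alone give a Littlewood--Paley inequality around every point. The proof uses the method of a Bellman function with a parameter from \cite{NPTV,CT}. In Section \ref{sec:suf} we iterate this inequality, as Sj\"ogren and Sj\"olin \cite{SS} did for Fourier multipliers, and obtain Theorem \ref{th:A}. Theorems \ref{th:B} and \ref{th:C} are proved in Sections \ref{sec:nec} and \ref{sec:normal}. The Appendix contains the result from inverse spectral theory needed for Theorem \ref{th:B}.

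\medskip
{\bf Notation.} $B(z,h)$ is the open disc with centre $z$ and radius $h$, and $\kappa B(z,h)=B(z,\kappa h)$. The imaginary part of the current complex variable is denoted by $y$. We write $R_\lambda=(A-\lambda)^{-1}$ and $R^0_\lambda=(A_0-\lambda)^{-1}$. The relation $f\asymp g$ means that $f/g$ and $g/f$ are bounded.

\section{Preliminaries}\label{sec:pre}

\subsection{Finite rank perturbations}\label{ss:op}
Let $A_0$ be a normal operator in a Hilbert space $\cH$. A closed densely defined operator $A$ is a \emph{perturbation of $A_0$ of rank $n$} if the graphs of $A$ and $A_0$ contain a common closed subspace of codimension $n$ in each. Then $\rank(R_\lambda-R^0_\lambda)\le n$ on $\rho(A)\cap\rho(A_0)$. By the analytic Fredholm theorem, in each component of $\rho(A_0)$ either all points are eigenvalues of $A$, or the spectrum of $A$ consists of isolated eigenvalues.

For the problem \eqref{eq:sp}, the operator $L_0$ commutes with $J$, so $A_0=JL_0$ is self-adjoint. The operators $A$ and $A_0$ agree on $\{f\in\dom L: f(x_1)=\dots=f(x_n)=0\}$, and $A$ is a perturbation of $A_0$ of rank $n$. If $A$ is similar to a normal operator, then it has at most countably many eigenvalues. Hence $\rho(A)\neq\emptyset$, and \eqref{eq:lrg} holds.

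Suppose that $\sigma(A)\subset\R$ and $\|R_\lambda\|\le K/|y|$. If $[x-h,x+h]\subset\rho(A)$, then the norm of $((\lambda-x)^2-h^2)R_\lambda$ is at most $2hK$ on the circle $|\lambda-x|=h$, and therefore inside it. This gives \eqref{eq:lrg} with a larger constant.

\subsection{Weyl--Titchmarsh $m$-functions}
Let $A$ be the operator \eqref{eq:sgn} with bounded $q$. Let $c(x,\lambda)$, $s(x,\lambda)$ be the solutions of $-f''+qf=\lambda f$ with $c(0)=s'(0)=1$, $c'(0)=s(0)=0$. The $m$-functions are defined by $\psi_\pm=c\pm m_\pm s\in L^2(\R_\pm)$. They are Herglotz functions, and their measures are spectral measures of the two parts of $L_0$. Put $\psi(x,\lambda)=\psi_\pm(x,\pm\lambda)$ for $\pm x>0$, and
\be\label{eq:Dv}
D(\lambda)=m_+(\lambda)+m_-(-\lambda),\qquad v(\lambda)=\im\big(m_+(\lambda)-m_-(-\lambda)\big),\qquad(\lambda\in\C_+).
\ee
Then $D$ is the jump of $\psi'$ at $x=0$, $v=y\|\psi\|^2$, and $|\im D|\le v$. The first part of the next lemma is well known (see \cite{KK}).

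\begin{lemma}\label{lem:m}
\textup{(i)} The operator \eqref{eq:sgn} has real spectrum and satisfies the LRG condition if and only if $v\le K|D|$ in $\C_+$ for some $K$.

\textup{(ii)} If it is similar to a self-adjoint operator, then there is a positive measure $\varsigma$ on $\R$ such that
\be\label{eq:harm}
\frac{v(\lambda)}{|D(\lambda)|^2}\asymp\int_\R\frac{y\,d\varsigma(t)}{|t-\lambda|^2},\qquad(\lambda\in\C_+).
\ee
\end{lemma}

\begin{proof}
The zeros of $D$ are eigenvalues of $A$. If $D(\lambda)\ne0$, then Green's formula gives
\[
R_\lambda f=R^0_\lambda f-\frac{\psi(\cdot,\lambda)}{D(\lambda)}\int_\R f(x)\psi(x,\lambda)\sgn x\,dx .
\]
So $\|R_\lambda-R^0_\lambda\|=v/(y|D|)$. The lower half-plane is covered by complex conjugation, and (i) follows.

The derivative of $g_\lambda=\psi(\cdot,\lambda)/D(\lambda)$ has jump $1$ at $x=0$. Hence $g_\lambda-g_\I\in\dom A$, and $g_\lambda=(A-\I)R_\lambda g_\I$. If $A$ is self-adjoint in an equivalent Hilbert norm $\|\cdot\|_1$, then by the spectral theorem $y\|g_\lambda\|_1^2$ has the form of the right-hand side of \eqref{eq:harm}. The left-hand side equals $y\|g_\lambda\|^2$.
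\end{proof}

\subsection{Lacunary sets}

\begin{lemma}\label{lem:lac}
Let $E\subset\C$.
\begin{enumerate}
\item[(i)] If $E$ is not lacunary, then it contains $\eta$-Cantor sets of every depth for every $\eta$.
\item[(ii)] If $0\le\dep E=k<\infty$, then there is $z_0\in\overline E$ such that $\dep\big(E\cap B(z,|z-z_0|/7)\big)<k$ for all $z\neq z_0$.
\item[(iii)] If $\dep E=k<\infty$, then $E$ is countable. Moreover, there is $c_k>0$ such that, for all $z$ and $h$, some circle with centre $z$ and radius in $[h,2h]$ lies at distance at least $c_kh$ from $E$.
\item[(iv)] Let $E$ be lacunary, and suppose that every disc $B$ with $3B\cap E=\emptyset$ contains at most $m$ points of a set $E'$. Then $E\cup E'$ is lacunary. It is closed if $E$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In each half of a $\frac12$-Cantor set of depth $mk$, pass $m-1$ times to a half. Iterating this, we get a $2^{-m}$-Cantor subset of depth $k$.

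(ii) Any two $\frac12$-Cantor subsets $C,C'\subset E$ of depth $k$ satisfy
\[
\dist(C,C')\le2\max(\diam C,\diam C'),
\]
since otherwise their union has depth $k+1$. Take a sequence of such subsets whose diameters tend to the infimum, choose a point in each, and let $z_0$ be a limit point. Then $\dist(z_0,C)\le3\diam C$ for every such $C$. This is impossible for $C\subset B(z,|z-z_0|/7)$.

(iii) Countability follows from (ii) by induction. Next, a set of depth $k$ in the unit disc can be covered by $C_k\log^k(2/\varepsilon)$ discs of radius $\varepsilon<1$. Indeed, outside $B(z_0,\varepsilon)$ it is covered by $O(\log(2/\varepsilon))$ of the discs from (ii), and induction applies to each. Consequently the numbers $|\zeta-z|$, $\zeta\in E\cap B(z,3h)$, are covered by $o(1/\varepsilon)$ intervals of length $6\varepsilon h$. For small $\varepsilon=\varepsilon(k)$ these intervals leave a gap of length $2c_kh$ in $[h,2h]$.

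(iv) Suppose that $E\cup E'$ contains a $\frac1{40}$-Cantor set of depth $k+l$, where $l\ge1$ and $2^l>m$. It consists of $2^k$ pieces $C$ of depth $l$. By assumption, for each piece there is a point of $E$ within $6\diam C$ of $C$. Choose one for each piece. Two halves at distance $d$ are thereby replaced by sets of diameter at most $\frac{13}{40}d$ at distance at least $\frac{28}{40}d$. So $\dep E\ge k$. By (i), $E\cup E'$ is lacunary. Finally, $E'$ can accumulate only at points of $\overline E$.
\end{proof}

\section{A square function estimate}\label{sec:sq}

\begin{theorem}\label{th:sq}
Let $A$ be a perturbation of rank $n$ of a normal operator, and let $z_0\in\C$. Suppose that for each $l\in\Z$ there is $\lambda_l\in\rho(A)$ with
\be\label{eq:laml}
2^l\le|\lambda_l-z_0|\le2^{l+1},\qquad\|R_{\lambda_l}\|\le K2^{-l}.
\ee
Let $Q_l=q_l(A)$, where $q_l(z)=-(\lambda_l-z_0)(z-z_0)(\lambda_l-z)^{-2}$. Then
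\[
\sum_{l\in\Z}\big(\|Q_lf\|^2+\|Q_l^*f\|^2\big)\le C(n,K)\|f\|^2,\qquad(f\in\cH).
\]
\end{theorem}

\begin{proof}
We may take $z_0=0$. The hypotheses are symmetric in $A$ and $A^*$, so it suffices to treat $Q_l$. For $t>0$ put
\[
O=(1+t^2A^*A)^{-1},\qquad O'=(1+t^2AA^*)^{-1},\qquad Z=\big(O(1-O)+O'(1-O')\big)^{1/2}.
\]
The diagonal blocks of the orthogonal projection onto the graph of $tA$ are $O$ and $1-O'$. This projection differs from the one for $tA_0$ by an operator of rank at most $2n$. Since $A_0$ is normal, we get $\rank(O'-O)\le4n$.

Let $\Pi$ be the spectral projection of $O$ for $[\frac12,1]$, and let
\[
H=2\Pi-1+(O'-O)=(O+O'-1)+2(\Pi-O).
\]
Then $H=H^*$, $\|H\|\le2$, $\|Z\|\le1$ and $\|(\Pi-O)g\|\le\|Zg\|$ for all $g$. The space $\ran(O'-O)+\Pi\ran(O'-O)$ is invariant under $H$, and $H=2\Pi-1$ on its orthogonal complement. Hence $\sigma(H)$ has at most $d=8n+2$ points.

$(i)$ For $0<\tau\le\frac14$ let $S_\tau=(1+\tau(O+O'-1))^{-1}$, so that $0\le S_\tau\le\frac43$. Since $t\partial_t(O+O')=-2Z^2$, we have $t\partial_tS_\tau=2\tau S_\tau Z^2S_\tau$. Therefore
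\be\label{eq:bell}
\int_0^\infty\|ZS_\tau f\|^2\,\frac{dt}t\le\frac1\tau\|f\|^2 .
\ee
From $(1+\tau H)^{-1}=S_\tau-2\tau(1+\tau H)^{-1}(\Pi-O)S_\tau$ we also get
\be\label{eq:HS}
\|Z(1+\tau H)^{-1}f\|\le2\|ZS_\tau f\|.
\ee

$(ii)$ Fix distinct $\tau_1,\dots,\tau_d\in(0,\frac14]$ and put $\pi(x)=\prod_j(1+\tau_jx)$. For $\varphi\in C^\infty[-2,2]$, let $P$ be a polynomial of degree less than $d$ which interpolates $\pi\varphi$ on $\sigma(H)$, written in Newton's form. Its coefficients are bounded in terms of $d$ and $\|\pi\varphi\|_{C^{d-1}}$, wherever the nodes lie. Expanding $P/\pi$ in partial fractions, we obtain $\varphi(H)=\sum_jc_j(1+\tau_jH)^{-1}$ with $|c_j|\le C(\varphi,d)$. By \eqref{eq:HS},
\be\label{eq:phiH}
\|Z\varphi(H)f\|\le C(\varphi,d)\sum_j\|ZS_{\tau_j}f\|.
\ee

$(iii)$ Now let $2^{-l}\le t\le2^{1-l}$ and $X=\lambda_l(\lambda_l-A)^{-1}$. Then $Q_l=X(1-X)$, and by \eqref{eq:laml}
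\[
\|X\|\le C,\qquad\|(1-X)g\|\le C\|tAg\|,\qquad\|XtAg\|\le C\|g\|,\qquad(g\in\dom A).
\]
For all $g\in\cH$ we have $\|tAOg\|\le\|Zg\|$, $\|tA^*O'g\|\le\|Zg\|$ and $(1-O')g=tA(tA^*O'g)$. Hence
\[
\|(1-X)Og\|+\|X(1-O')g\|\le C\|Zg\|.
\]
Put $w=Og-(1-O')g$. It follows that $\|Q_lw\|\le C\|Zg\|$ and $\|Og\|\le\|Xw\|+C\|Zg\|$. So $\|(1-O')g\|\le C(\|w\|+\|Zg\|)$. Interchanging $A$ and $A^*$ does not change $w$ and gives the same bound for $\|O'g\|$. Since $\|Hg-w\|\le2\|Zg\|$, we conclude that
\be\label{eq:two}
\|Q_lHg\|\le C_0\|Zg\|,\qquad\|g\|\le C_0\big(\|Hg\|+\|Zg\|\big),\qquad(g\in\cH),
\ee
where $C_0$ depends only on $K$.

Choose a smooth $\chi$ which equals $1$ near $0$ and vanishes for $|x|\ge1/(2C_0)$, and let $\varphi(x)=(1-\chi(x))/x$. Then $f=\chi(H)f+H\varphi(H)f$. The second inequality in \eqref{eq:two} gives $\|\chi(H)f\|\le2C_0\|Z\chi(H)f\|$. Together with the first one and \eqref{eq:phiH}, this yields
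\[
\|Q_lf\|\le C\big(\|Z\chi(H)f\|+\|Z\varphi(H)f\|\big)\le C\sum_j\|ZS_{\tau_j}f\|.
\]
It remains to square, integrate over $[2^{-l},2^{1-l}]$ against $dt/t$, sum over $l$ and apply \eqref{eq:bell}.
\end{proof}

\section{Lacunarity is sufficient}\label{sec:suf}

\subsection{A functional calculus}
In this subsection $A$ is a finite rank perturbation of a normal operator, $A$ satisfies the LRG condition, and
\[
\sigma(A)\subset\R\cup\Sigma,\qquad\text{where $\Sigma$ is closed and lacunary.}
\]
Constants depend only on the rank, on $K$ and on $\dep\Sigma$.

Let $\cD$ be the algebra of all $\phi\in C_c^\infty(\C)$ such that $\dbar\phi=0$ on $\R$ and in a neighbourhood of $\Sigma$. For $\phi\in\cD$ the function $|\dbar\phi(\lambda)|\,\|R_\lambda\|$ is bounded. Following Dyn'kin \cite{Dy}, we put
\[
\phi(A)=\frac1\pi\int_\C\dbar\phi(\lambda)R_\lambda\,d^2\lambda .
\]
The resolvent identity and the Cauchy--Green formula give
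\be\label{eq:mult}
(\phi\psi)(A)=\phi(A)\psi(A),\qquad\phi(A)A\subset A\phi(A)=(z\phi)(A).
\ee
By Stokes' theorem, $\phi(A)=0$ if $\supp\phi\cap\sigma(A)=\emptyset$. The same holds if $\supp\phi\cap\Sigma=\emptyset$ and $\phi|_\R=0$, because then $\phi=O(y^2)$. So for $\varphi\in C_c^\infty(\R\setminus\Sigma)$ we can define $\varphi(A)=\phi(A)$, using any extension $\phi\in\cD$ with support disjoint from $\Sigma$. Such an extension is $(\varphi(x)+\I y\varphi'(x))\theta(y/\varepsilon)$ with small $\varepsilon$. Here $\theta\in C_c^\infty(-1,1)$ is a fixed even real function equal to $1$ near $0$.

For every disc $B$ there is $\chi_B\in\cD$, real on $\R$, such that
\be\label{eq:bump}
\chi_B=1\text{ on }B,\quad\supp\chi_B\subset5B,\quad|\chi_B|\le2,\quad\int_\C|\dbar\chi_B|\,\|R_\lambda\|\,d^2\lambda\le C.
\ee
Indeed, let $B$ have radius $h$. By Lemma \ref{lem:lac}(iii), there is a radial cut-off function $\chi$ whose gradient is supported in $5B\setminus B$, at distance at least $ch$ from $\Sigma$, and whose derivatives of order $j\le3$ are $O(h^{-j})$. Take $\chi_B=\chi+2\I y\,\theta(y/c'h)\,\dbar\chi$ with a small constant $c'$. Then $\dbar\chi_B=0$ on $\R$ and $|\dbar\chi_B|\le Ch^{-2}\min(|y|,h)$. So \eqref{eq:bump} follows from \eqref{eq:lrg}.

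If $(B_i)$ is a sequence of discs and each $B_i$ meets a bounded number of the others, then the functions
\be\label{eq:pu}
\psi_i=\chi_{B_i/5}\prod_{i'<i}(1-\chi_{B_{i'}/5})\in\cD
\ee
are uniformly bounded, $\supp\psi_i\subset B_i$, and $\sum\psi_i=1$ on $\bigcup\frac15B_i$. Using small discs of equal size, we see that $\cD$ is dense in $C_0(\C)$.

For a disc $B$ put
\[
M(B)=\sup\{\|\phi(A)\|:\ \phi\in\cD,\ \supp\phi\subset B,\ |\phi|\le1\}.
\]

\begin{theorem}\label{th:glue}
If $M(B)$ is uniformly bounded over all discs $B$ with $10B\cap\Sigma=\emptyset$, then $A$ is similar to a normal operator.
\end{theorem}

\begin{proof}
We show by induction on $k$ that there is $M_k<\infty$ such that $M(B)\le M_k$ whenever $\dep(\Sigma\cap10B)\le k$. For $k=-1$ this is the hypothesis. Let $\dep(\Sigma\cap10B)=k\ge0$, and let $z_0\in\Sigma\cap\overline{10B}$ be the point given by Lemma \ref{lem:lac}(ii) for $\Sigma\cap10B$. Take $\phi\in\cD$ with $\supp\phi\subset B$ and $|\phi|\le1$.

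The function $\phi$ is holomorphic near $z_0$. If $\chi=\chi_{B(z_0,\varepsilon)}$ and $\varepsilon$ is small, then $\dbar(\phi\chi)=\phi\,\dbar\chi$, and $\|(\phi\chi)(A)\|\le C$ by \eqref{eq:bump}. It remains to estimate $\phi_1(A)$, where $\phi_1=\phi(1-\chi)$.

Choose finitely many points $z_i\in\supp\phi_1$ so that, with $B_i=B(z_i,|z_i-z_0|/70)$, the discs $\frac15B_i$ cover $\supp\phi_1$, and each annulus $2^l\le|z-z_0|<2^{l+1}$ contains a bounded number of the $z_i$. Then $10B_i\subset10B$ and $\dep(\Sigma\cap10B_i)<k$. Hence $M(B_i)\le M_{k-1}$.

By Lemma \ref{lem:lac}(iii) there are points $\lambda_l$ satisfying \eqref{eq:laml}, with a constant independent of $z_0$: take the highest or the lowest point of a circle about $z_0$ which stays away from $\Sigma$. If $z_i$ lies in the $l$-th annulus, then $|1/q_l|\le C$ on $B_i$. With $\psi_i$ as in \eqref{eq:pu}, we get from \eqref{eq:mult}
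\[
(\phi_1\psi_i)(A)=Q_l\,\big(\phi_1\psi_iq_l^{-2}\big)(A)\,Q_l .
\]
The middle factor has norm at most $CM_{k-1}$. Summing over $i$ and using Theorem \ref{th:sq}, we obtain
\[
|(\phi_1(A)f,g)|\le CM_{k-1}\sum_l\|Q_lf\|\,\|Q_l^*g\|\le CM_{k-1}\|f\|\,\|g\|.
\]
This completes the induction.

Taking $k=\dep\Sigma$, we see that $\phi\mapsto\phi(A)$ extends to a bounded homomorphism of $C_0(\C)$. Such a homomorphism is a $*$-homomorphism for some equivalent inner product \cite[Chapter 9]{Pau}. So $\phi(A)=\int\phi\,d\mathcal F$ with a projection-valued measure $\mathcal F$. Let $\chi_h=\chi_{B(0,h)}$ and $w\in\rho(A)$. For $h>|w|$,
\[
(\chi_h(A)-1)R_w=\frac1\pi\int_\C\frac{\dbar\chi_h(\lambda)}{\lambda-w}R_\lambda\,d^2\lambda ,
\]
which tends to $0$ as $h\to\infty$. Hence $\chi_h(A)\to1$ strongly, and $\mathcal F(\C)=1$. By \eqref{eq:mult}, the closed operators $A$ and $\int z\,d\mathcal F$ both commute with $\chi_h(A)$ and agree on its range. Therefore they are equal.
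\end{proof}

\subsection{Counting eigenvalues}
Let $A$ satisfy \eqref{eq:lrg}, and let $f,f'$ be eigenvectors for eigenvalues $\lambda\neq\lambda'$. Suppose that $\dist(z,\sigma(A))=|z-\lambda|$ along some sequence $z\to\lambda$ in $\rho(A)$. Then $(\lambda-z)R_z(f-f')\to f$, and so
\be\label{eq:sep}
\|f\|\le K\|f-f'\|.
\ee

\begin{lemma}\label{lem:count}
Let $A$ be a perturbation of rank $n$ of $A_0$, with $\rho(A)\cap\rho(A_0)\ne\emptyset$. Let $P$ be an orthogonal projection commuting with $A_0$, let $A_P$ be the part of $A_0$ in $\ran P$, and let $3B\cap\sigma(A_P)=\emptyset$. If $f_1,\dots,f_m$ are eigenvectors of $A$ with eigenvalues in $B$, $\|Pf_i\|=1$ and $\|Pf_i-Pf_j\|\ge\varepsilon$ for $i\ne j$, then $m\le C(n,\varepsilon)$.
\end{lemma}

\begin{proof}
Fix $w\in\rho(A)\cap\rho(A_0)$ and let $\mathcal N=\ran(R_w-R_w^0)$. If $Af=\lambda f$, then $(R_w^0-(\lambda-w)^{-1})f\in\mathcal N$. For $\lambda\in B=B(\zeta,h)$ this gives
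\[
Pf\in(A_P-w)(A_P-\lambda)^{-1}P\mathcal N=T(\lambda)\mathcal M,
\]
where $T(\lambda)=1+(\lambda-\zeta)(A_P-\lambda)^{-1}$ and $\mathcal M=(A_P-w)(A_P-\zeta)^{-1}P\mathcal N$. On $B$ we have $\|T-1\|\le\frac12$ and $\|T'\|\le1/h$. Hence the vectors $Pf_i$ lie in the image of $\{|\xi|<1\}\times\{g\in\mathcal M:\|g\|\le2\}$ under the map $(\xi,g)\mapsto T(\zeta+h\xi)g$. The Lipschitz constant of this map is absolute, and $\dim\mathcal M\le n$.
\end{proof}

\subsection{Operators in Krein spaces}\label{ss:krein}
Let $J=J^*=J^{-1}$, $P_\pm=\frac12(1\pm J)$ and $[f,g]=(Jf,g)$. Let $A_0=A_+\oplus A_-$ be a self-adjoint operator commuting with $J$, where $A_\pm$ acts in $\ran P_\pm$. We say that a closed set $E\subset\R$ \emph{separates} $\sigma(A_+)$ and $\sigma(A_-)$ if each component of $\R\setminus E$ is disjoint from at least one of them. For the operator \eqref{eq:sgn}, separation by a finite set is equivalent to definitizability (a result of Karabash, see \cite[Section 2.3]{KM}).

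\begin{theorem}\label{th:krein}
Let $A$ be a $J$-self-adjoint finite rank perturbation of $A_0$, and let $\sigma(A_+)$ and $\sigma(A_-)$ be separated by a closed lacunary set $E$. If $A$ satisfies the LRG condition, then it is similar to a normal operator.
\end{theorem}

\begin{proof}
The set $\rho(A)$ is open, nonempty and symmetric about $\R$. So the nonreal spectrum of $A$ consists of isolated eigenvalues. For each component $I$ of $\R\setminus E$ fix a sign $\epsilon_I$ with $I\cap\sigma(A_{-\epsilon_I})=\emptyset$. Call $\lambda\in I$ \emph{exceptional} if $A$ has an eigenvector $f$ for $\lambda$ with $\epsilon_I[f,f]\le0$. Let $\Sigma$ be the union of $E$, the nonreal spectrum and the exceptional points.

$(i)$ \emph{The set $\Sigma$ is closed and lacunary.} Let $3B\cap E=\emptyset$. Changing the sign of $J$ if necessary, we may assume that $3B\cap\R$ is empty or lies in a component $I$ with $\epsilon_I=+$. Eigenvectors $f_i$ for distinct eigenvalues in $B\cap\C_+$ satisfy $[f_i,f_j]=0$ for all $i,j$. Thus
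\be\label{eq:neg}
\|g\|^2\le2\|P_-g\|^2
\ee
on their span. Normalize them by $\|P_-f_i\|=1$. Then \eqref{eq:sep} gives $\|P_-f_i-P_-f_j\|\ge1/(\sqrt2K)$, and Lemma \ref{lem:count} bounds their number. The same holds in $B\cap\C_-$.

In particular, nonreal eigenvalues do not accumulate at points of $\R\setminus E$. Hence \eqref{eq:sep} applies to exceptional points $\lambda\in B$, with $z=\lambda+\I y$. The corresponding nonpositive eigenvectors are pairwise $J$-orthogonal, so \eqref{eq:neg} holds on their span, and their number is bounded as well. Now apply Lemma \ref{lem:lac}(iv).

$(ii)$ Let $10B\cap\Sigma=\emptyset$. By Theorem \ref{th:glue}, it suffices to bound $M(B)$. If $B\cap\R=\emptyset$, then $M(B)=0$. Otherwise the interval $I'=10B\cap\R$ lies in a component $I$, and we may assume that $\epsilon_I=+$. The argument that follows is the familiar one for spectral points of positive type (cf. \cite{LMM,AJT}).

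We claim that each $\lambda\in I'$ has a neighbourhood such that $[\psi(A)f,\psi(A)f]\ge0$ for all $f\in\cH$ and all smooth $\psi$ supported in it. If not, there are unit vectors $g_j=\psi_j(A)f_j$ with $[g_j,g_j]<0$ and $\supp\psi_j\subset(\lambda-\delta_j,\lambda+\delta_j)$, where $\delta_j\to0$. Since $g_j=\chi_{B(\lambda,\delta_j)}(A)g_j$, \eqref{eq:mult} and \eqref{eq:bump} give $\|(A-\lambda)g_j\|\le C\delta_j$. Passing to a subsequence, we may assume that $g_j\to g\in\ker(A-\lambda)$ weakly.

Fix a nonreal $w\in\rho(A)$. Then $(R_w-(\lambda-w)^{-1})g_j\to0$. As $R_w-R^0_w$ has finite rank, $(R^0_w-(\lambda-w)^{-1})g_j$ converges in norm. Since $\lambda\in\rho(A_-)$, it follows that $P_-g_j\to P_-g$ in norm. Therefore $\|P_-g\|^2\ge\frac12$ and $\|P_+g\|\le\|P_-g\|$. So $\lambda$ is exceptional, a contradiction.

For real $\varphi\in C_c^\infty(I')$ the operator $\varphi(A)$ is $J$-self-adjoint. Take real $\psi_j$ with small supports such that $\sum\psi_j^2=1$ on $\supp\varphi$. By the claim,
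\[
[\varphi^2(A)f,f]=\sum_j[(\varphi\psi_j)(A)f,(\varphi\psi_j)(A)f]\ge0 .
\]
Now let $\varphi$ be real and supported in $B\cap\R$, with $\max|\varphi|<1$, and let $\chi=\chi_B|_\R$. Then $\chi^2\pm\varphi=(\chi\sqrt{1\pm\varphi})^2$. Hence
\[
|[\varphi(A)f,f]|\le[\chi^2(A)f,f]\le C\|f\|^2 ,
\]
and $\|\varphi(A)\|\le C$. Applying this to the real and imaginary parts of $\phi|_\R$, we get $M(B)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
Necessity was noted in Section \ref{ss:op}. Each gap of $\sigma(L)$ contains at most $n$ points of $\sigma(L_0)$, and vice versa. By Lemma \ref{lem:lac}(iv), the set $E_0=\{0\}\cup(\sigma(L_0)\cap(-\infty,0))$ is therefore lacunary if and only if the negative spectrum of $L$ is. Put $E=E_0\cup(-E_0)$. The halves of a Cantor set in $\R$ have disjoint convex hulls, so one of them lies on one side of $0$. Hence $\dep E\le\dep E_0+1$. Since $\sigma(A_\pm)\subset\pm\sigma(L_0)$, the set $E$ separates $\sigma(A_+)$ and $\sigma(A_-)$, and Theorem \ref{th:krein} applies.
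\end{proof}

\begin{remark}
Theorem \ref{th:A} applies to the operator \eqref{eq:sgn} if $q(x)=-c_\pm x^{-2}$ for large $\pm x$. For $c_\pm>\frac14$ the operator $L$ has infinitely many negative eigenvalues. But those of the two outer Dirichlet problems are given by zeros of Macdonald functions of imaginary order and are asymptotically geometric. So the negative spectrum of $L$ is lacunary by Lemma \ref{lem:lac}(iv).
\end{remark}

\section{Lacunarity is necessary}\label{sec:nec}

\subsection{A choice of Cantor sets}

\begin{lemma}\label{lem:select}
Let $Y\subset\C$ be compact and not lacunary, and let $\eta_j\in(0,\frac12]$, $j\ge1$. Then there are $\eta_j$-Cantor sets $C_j\subset Y$ of depth $2j$, points $a_j\in C_j$ and discs $B_j=B(a_j,d_j)$, $d_j\le1$, with the following properties. The discs $2B_j$ are pairwise disjoint and converge to a point outside all of them, and
\[
\diam C_j\le\eta_j\delta_j,\qquad\text{where}\quad\delta_j=2^{-j}d_j/100 .
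\]
\end{lemma}

\begin{proof}
A deep Cantor set has deep pieces of small diameter. By compactness, there is a point $z_*$ each of whose neighbourhoods meets $Y$ in a non-lacunary set. Suppose that $B_1,\dots,B_{j-1}$ have been chosen and $z_*\notin\overline{2B_l}$ for $l<j$. In a small neighbourhood of $z_*$ take an $\eta$-Cantor set of depth $2j+1$, with $\eta$ small. One of its halves, $C_j$, satisfies $\dist(z_*,C_j)>0$ and $\diam C_j\le2\eta\dist(z_*,C_j)$. Take any $a_j\in C_j$ and put $d_j=|a_j-z_*|/3$.
\end{proof}

If $z\in B_j$ and $l\neq j$, then $|z-a_l|\ge\max(d_j,d_l)$. Hence
\be\label{eq:tails}
\sum_{l\ne j}\frac{8\delta_l}{|z-a_l|^2}\le\frac1{d_j}\quad(z\in B_j),\qquad\sum_l\frac{8\delta_l}{|z-a_l|}\le1\quad\Big(z\notin\bigcup B_l\Big).
\ee

\subsection{A family of rational functions}
Let $C\subset\R$ be an $\eta$-Cantor set of depth $k$, and let $a\in C$. If $k\ge1$, denote the halves so that $a\in C'$, and fix $b\in C''$. We define $F=F_{C,a}$ recursively. For $k=0$ put $F(z)=z-a$. For $k\ge1$ put
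\[
F=\frac{F_{C',a}\,F_{C'',b}}{z-\frac{a+b}2}\quad(k\text{ even}),\qquad
F=F_{C',a}\,\frac{z-\frac{a+2b}3}{z-b}\quad(k\text{ odd}).
\]
All zeros and poles of $F$ lie in the convex hull of $C$. For small $\eta$ they are simple, and $F(z)=z+{\rm const}+\sum_tw_t/(t-z)$ with real $w_t$. For any function with such a polar part we write
\[
v_F(z)=\sum_t\frac{y\,|w_t|}{|t-z|^2}.
\]
In the next lemma $k$ is fixed and $\eta\to0$. The symbols $O$ and $o$ may depend on $k$, but are uniform in $C$ and $a$. Put $\alpha_k=5$ for even $k$ and $\alpha_k=3$ for odd $k$.

\begin{lemma}\label{lem:F}
There is an absolute constant $K_0$ such that, for every $k$:
\begin{enumerate}
\item[(i)] $F(z)/(z-a)=1+O(\diam C/|z-a|)$ for $|z-a|>2\diam C$, and $\sum|w_t|=O((\diam C)^2)$,
\item[(ii)] $w_t>0$ unless $t\in C$,
\item[(iii)] $\alpha_ky+v_F\le(K_0+o(1))|F|$ in $\C_+$,
\item[(iv)] if $k=2j$, then $F$ has $2^j$ zeros in $C$ at which $F'=(4/3)^j+o(1)$.
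\end{enumerate}
\end{lemma}

\begin{proof}
The first part of (i) is clear from the product form of $F$. The rest is proved by induction, and the case $k=0$ is trivial if $K_0\ge5$. The statements are invariant under real affine changes of variable, so let $a=0$ and $b=1$. Call $0$ and $1$ \emph{active} if $k$ is even, and only $0$ if $k$ is odd. Let $F_e$ be the function of depth $k-1$ attached to an active point $e$. Then $F=T\prod_eF_e/(z-e)$, where
\[
T=\frac{z(z-1)}{z-\frac12}=z-\frac12+\frac{1/4}{\frac12-z}\quad\text{or}\quad T=\frac{z(z-\frac23)}{z-1}=z+\frac13-\frac{1/3}{1-z}
\]
for even and odd $k$, respectively. At an active point put $\vartheta=T'(e)$ and $\beta=\lim_{z\to e}v_T/y$. Then $(\vartheta,\beta)=(2,1)$ for even $k$ and $(\vartheta,\beta)=(\frac23,\frac13)$ for odd $k$. In both cases
\be\label{eq:alpha}
\alpha_k+\beta=\vartheta\alpha_{k-1}.
\ee

The zeros and poles of $F_e$ lie within $\eta$ of $e$. Hence $F=(\vartheta+o(1))F_e$ in the disc $U_e=B(e,\sqrt\eta)$, and $F=(1+o(1))T$ outside these discs. The coefficients $w_t$ of $F$ are therefore those of $F_e$ multiplied by $\vartheta+o(1)$, together with that of $T$ multiplied by $1+o(1)$. This gives (i), (ii) and (iv).

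Outside $U_e$ we have $v_{F_e}=O(\eta)y$ by (i). So in $U_e$, by \eqref{eq:alpha},
\[
\alpha_ky+v_F\le(1+o(1))\,\vartheta\,(\alpha_{k-1}y+v_{F_e})\le(K_0+o(1))|F|.
\]
Outside the discs, $\alpha_ky+v_F\le(5+o(1))(y+v_T)$. Both functions $T$ have only simple real zeros, so $(y+v_T)/|T|$ is bounded in $\C_+$. It suffices to take for $K_0$ five times the larger of the two suprema.
\end{proof}

\subsection{Proof of Theorem \ref{th:B}}
Apply Lemma \ref{lem:select} to $Y=-E\subset[0,\infty)$, with $\eta_j$ so small that all the $o(1)$ terms for depth $2j$, above and below, are at most $\frac1{10}$. From now on the constants $C$ do not depend on $j$.

$(i)$ Put
\[
G_j(z)=\frac{F_{C_j,a_j}(z)}{z-a_j-\delta_j}=1+\sum_t\frac{\omega_{j,t}}{t-z}.
\]
We argue as in Lemma \ref{lem:F}, in the normalization $a_j=0$, $\delta_j=1$. For $|z|<\sqrt{\eta_j}$ we have $G_j=-(1+o(1))F_{C_j,a_j}$, and elsewhere $G_j=(1+o(1))z/(z-1)$. Note also that $\min(1,y)+y|z-1|^{-2}\le C|z/(z-1)|$ in $\C_+$. Returning to the original variable, we get
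\be\label{eq:G}
\sum_t|\omega_{j,t}|\le2\delta_j,\qquad\omega_{j,t}<0\ \text{ unless }t\in C_j,\qquad\min\Big(1,\frac y{\delta_j}\Big)+v_{G_j}\le C|G_j|.
\ee
All poles of $G_j$ lie in $\frac12B_j\cap[0,\infty)$. Hence, outside $B_j$,
\be\label{eq:Gout}
|G_j-1|\le\frac{4\delta_j}{d_j},\qquad v_{G_j}\le\frac{8\delta_jy}{|z-a_j|^2}.
\ee
So the product $\Omega=\prod_jG_j$ converges, and any product of factors $G_l$ with $z\notin B_l$ differs from $1$ by less than $\frac1{10}$. Passing to the limit in the partial fraction expansions of the finite products, we obtain
\[
\Omega(z)=1+\sum_t\frac{\omega_t}{t-z},\qquad\text{where}\quad\frac12\le\frac{\omega_t}{\omega_{j,t}}\le2\quad\text{for }t\in B_j .
\]

$(ii)$ Choose $\kappa\ge1$ so large that all $B_j$ lie in $B(0,\kappa/2)$. Let $m_0(\lambda)=-\sqrt{\kappa-\lambda}$ be the $m$-function of the constant potential $\kappa$, and let $D_0,v_0$ be given by \eqref{eq:Dv} with $m_\pm=m_0$. Then $|D_0|\asymp(1+|\lambda|)^{1/2}$ and $v_0\le C|D_0|$. Moreover, $D_0<0$ on $(-\kappa,\kappa)$ and $v_0\le Cy$ in $B(0,\kappa/2)$. Put $w_t=D_0(t)\omega_t$ and $w_t^\pm=\max(\pm w_t,0)$, and define
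\be\label{eq:mpm}
m_\pm(\lambda)=m_0(\lambda)\mp\sum_t\frac{\omega_t}{\sqrt{\kappa\mp t}+\sqrt{\kappa-\lambda}}+\sum_t\frac{w_t^\pm}{\pm t-\lambda}.
\ee
The middle term is bounded, and it equals $\sum_t\omega_t\,(m_0(\lambda)-m_0(\pm t))/(t\mp\lambda)$. It follows that
\[
m_+(\lambda)+m_-(-\lambda)=D_0(\lambda)\Omega(\lambda),
\]
and that $m_\pm$ is a Herglotz function whose measure consists of the atoms $w_t^\pm$ at the points $\pm t$ and the positive density $\pi^{-1}\sqrt{x-\kappa}\,\Omega(\pm x)$ on $(\kappa,\infty)$.

By \eqref{eq:mpm}, $m_\pm(\kappa-k^2)+k$ is holomorphic at $k=\infty$ and vanishes there. By Lemma \ref{lem:inv}, applied to $m_\pm(\kappa+\cdot)$, the functions $m_\pm$ are the $m$-functions of a bounded real potential $q$ on $\R$. All poles $t$ are nonnegative, and by \eqref{eq:G} we have $w_t^->0$ only for $t\in-E$. Hence $\sigma(L_0)\subset E\cup[0,\infty)$.

$(iii)$ For this potential $D=D_0\Omega$ and $v\le C(v_0+\sum_lv_{G_l})$. Outside the discs $B_j$ we have $|D|\asymp|D_0|$, and $\sum v_{G_l}\le1$ by \eqref{eq:tails} and \eqref{eq:Gout}. In $B_j$ we have $|D|\asymp|G_j|$ and
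\[
v_0+\sum_{l\ne j}v_{G_l}\le\frac{Cy}{d_j}\le C\min\Big(1,\frac y{\delta_j}\Big).
\]
By \eqref{eq:G}, $v\le C|D|$ in all of $\C_+$. By Lemma \ref{lem:m}(i), $A$ has real spectrum and satisfies the LRG condition.

$(iv)$ Suppose that $A$ is similar to a self-adjoint operator, so that \eqref{eq:harm} holds. By Lemma \ref{lem:F}(iv), $D$ has $2^j$ simple zeros $x\in C_j$ with $|D'(x)|\le C(4/3)^j/\delta_j$. Since $v/|D|^2\ge|\im(1/D)|$, multiplying \eqref{eq:harm} at $\lambda=x+\I y$ by $y$ and letting $y\to0$ gives $\varsigma(\{x\})\ge c/|D'(x)|$. Hence at $\lambda=a_j+\I\delta_j$ the right-hand side of \eqref{eq:harm} is at least
\[
c\,2^j\,(3/4)^j=c\,(3/2)^j .
\]
But $|D(a_j+\I\delta_j)|\asymp1$, so the left-hand side, which is at most $C/|D|$, is bounded in $j$. This contradiction proves Theorem \ref{th:B}. \qed

\section{Finite rank perturbations of normal operators}\label{sec:normal}

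\begin{proof}[Proof of Theorem \ref{th:C}]
The implication (i)$\Rightarrow$(ii) is trivial.

(iii)$\Rightarrow$(i). Let $A-N$ have finite rank, and let $A$ satisfy \eqref{eq:lrg}. The set $\sigma(N)$ is countable, so its complement is connected, and $\sigma(A)\setminus\sigma(N)$ consists of isolated eigenvalues. By \eqref{eq:sep} and Lemma \ref{lem:count} with $P=1$, each disc $B$ with $3B\cap\sigma(N)=\emptyset$ contains a bounded number of them. So $\Sigma=\sigma(N)\cup\sigma(A)$ is closed and lacunary by Lemma \ref{lem:lac}(iv). If $10B\cap\Sigma=\emptyset$, then $M(B)=0$. Hence Theorem \ref{th:glue} applies.

(ii)$\Rightarrow$(iii). Suppose that $\sigma(N)$ is not lacunary. As in \cite{NT}, we build the perturbation from a pair of measures for which the two weight estimate for the Cauchy transform fails. Write
\[
\varrho(z)=\dist(z,\sigma(N)),\qquad U\mu(z)=\int\frac{d\mu(t)}{|t-z|^2},\qquad\widehat\mu(z)=\int\frac{d\mu(t)}{t-z}.
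\]

Let $C\subset\sigma(N)$ be an $\eta$-Cantor set of depth $k$. Surround its points $t$ by closed discs $\Delta_t$ of radius $\eta$ times the least distance between points of $C$. Let $\pi_t$ be the scalar spectral measure of a unit vector $e_t$ in the spectral subspace of $N$ for $\Delta_t$. With $a,b,C',C''$ as in Section \ref{sec:nec}, we define measures $\mu,\nu$ recursively. For $k=0$ put $\mu=\pi_a$ and $\nu=0$. For $k\ge1$ put
\begin{align*}
\mu&=\tfrac12(\mu'+\mu''),&\nu&=2(\nu'+\nu'')&&(k\text{ even}),\\
\mu&=\mu',&\nu&=\nu'+|a-b|^2\pi_b&&(k\text{ odd}),
\end{align*}
where the primed measures belong to $(C',a)$ and $(C'',b)$. Then $\mu$ is a probability measure, $\nu$ has mass $O((\diam C)^2)$, and the two measures live on different discs $\Delta_t$. Let $\gamma_k=2$ for even $k$ and $\gamma_k=1$ for odd $k$. We claim that, for fixed $k$ and $\eta\to0$,
\be\label{eq:pair}
\varrho^2\,U\mu\,(\gamma_k+U\nu)\le5+o(1)\quad\text{off }\sigma(N),\qquad\int|\widehat\mu|^2d\nu=\lceil k/2\rceil+o(1).
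\ee
For $k=0$ this holds because $\varrho^2U\mu\le1$. In the inductive step we may assume that $|a-b|=1$.

Let $k$ be even. In $B(a,\sqrt\eta)$ we have $U\mu=\frac12U\mu'+O(1)$ and $U\nu=2U\nu'+o(1)$, while $\varrho^2$ and $\varrho^2U\nu'$ are $o(1)$. So the left-hand side of the first relation in \eqref{eq:pair} equals $\varrho^2U\mu'(1+U\nu')+o(1)$. The same argument works near $b$. Elsewhere $U\nu=o(1)$, and the left-hand side is at most $2+o(1)$. On $\supp\nu'$ we have $\widehat\mu=\frac12\widehat{\mu'}+O(1)$, and similarly on $\supp\nu''$. Hence the integral in \eqref{eq:pair} is the mean of the integrals for the two halves, up to $o(1)$.

Let $k$ be odd. In $B(a,\sqrt\eta)$ we have $U\nu=U\nu'+1+o(1)$, and the left-hand side equals $\varrho^2U\mu'(2+U\nu')+o(1)$. Elsewhere $U\nu=U\pi_b+o(1)$. Since
\[
\frac{\varrho(z)^2}{|z-s|^2|z-t|^2}\le\frac4{|s-t|^2},\qquad(s,t\in\sigma(N)),
\]
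the left-hand side is at most $5+o(1)$ there. The new term in $\nu$ adds $1+o(1)$ to the integral. This proves \eqref{eq:pair}.

Now apply Lemma \ref{lem:select} to $Y=\sigma(N)$ with small enough $\eta_j$. Let $\mu_j=\delta_j\mu$ and $\nu_j=\nu/\delta_j$, where $\mu,\nu$ belong to $(C_j,a_j)$. Both measures have mass at most $\delta_j$ and are supported in $\frac12B_j$, and $\varrho^2U\mu_jU\nu_j\le6$. In $B_j$ we have $\varrho\le d_j$ and $\varrho^2U\mu_j,\,\varrho^2U\nu_j\le d_j$. Together with \eqref{eq:tails}, this gives
\be\label{eq:A2}
\varrho^2\sum_jU\mu_j\sum_jU\nu_j\le C\qquad\text{off }\sigma(N).
\ee
Let $f_j$ and $g_j$ be linear combinations of the vectors $e_t$ with scalar spectral measures $\mu_j$ and $\nu_j$. Put $f=\sum f_j$, $g=\sum g_j$ and $A=N+(\cdot,f)g$.

The vectors $f$ and $g$ lie in complementary spectral subspaces of $N$. On the first of these $A^*=N^*$, and on the second $A=N$. Therefore $\sigma(N)\subset\sigma(A)$. With $R^0_z=(N-z)^{-1}$ we have
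\[
R_z=R_z^0-(R_z^0\,\cdot\,,f)R^0_zg,\qquad(z\notin\sigma(N)).
\]
Hence $\sigma(A)=\sigma(N)$, and \eqref{eq:A2} implies the LRG condition.

The spectral subspace $\mathcal K$ of $N$ for the union of all the discs $\Delta_t$ reduces $A$. If $A$ were similar to a normal operator, then by Fuglede's theorem so would be $A|_{\mathcal K}$, and its Riesz projections would be uniformly bounded. Let $\mathcal P_j$ be the Riesz projection of $A|_{\mathcal K}$ for the discs which carry $\mu_j$. Integrating $R_zf_j=R_z^0f_j-\widehat{\mu_j}(z)R_z^0g$ around these discs, we find $\mathcal P_jf_j=f_j+\widehat{\mu_j}(N)g$. By \eqref{eq:pair},
\[
\|\mathcal P_jf_j\|^2\ge\int|\widehat{\mu_j}|^2d\nu_j\ge(j-1)\delta_j=(j-1)\|f_j\|^2 .
\]
So $A$ is not similar to a normal operator.
\end{proof}

\appendix

\section{Bounded potentials with prescribed $m$-functions}

We use the following form of the Gelfand--Levitan theorem \cite{LG}. Let $d\tau_0=\pi^{-1}t^{-1/2}dt$ on $(0,\infty)$. Let $\tau$ be a positive measure whose support is bounded below and contains an interval, and suppose that $\tau-\tau_0$ is a finite signed measure. If
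\[
\Phi(x)=\int_\R\cos(\sqrt t\,x)\,d(\tau-\tau_0)(t)
\]
belongs to $C^\infty[0,\infty)$ and $\Phi(0)=0$, then $\tau$ is a spectral measure of the Neumann problem for $-d^2/dx^2+q$ on $\R_+$ with some real $q\in C^\infty[0,\infty)$.

The bound on $q$ in the next lemma is analogous to the one for reflectionless potentials \cite{Ma}.

\begin{lemma}\label{lem:inv}
Let $m$ be a Herglotz function. Suppose that $\widehat m(k)=m(-k^2)$, $\re k>0$, extends holomorphically to a region $|k|>h$, and that $\widehat m(k)=-k+O(1/k)$. Then $m$ is the $m$-function $m_+$ of a bounded real potential on $\R_+$.
\end{lemma}

\begin{proof}
We have $-1/\widehat m(k)=1/k+O(k^{-3})$. So $-1/m(\lambda)=\int d\tau(t)/(t-\lambda)$, where $\supp\tau$ is bounded below and $\tau$ has density $\pi^{-1}t^{-1/2}+O(t^{-3/2})$ for large $t$. The Laplace transform of the continuous function $\Phi$ is $-k/\widehat m(k)-1$, which is holomorphic at $\infty$ and is $O(k^{-2})$. Hence $\Phi$ is the restriction to $[0,\infty)$ of an entire function, and $\Phi(0)=0$. Let $q$ be the potential given by the Gelfand--Levitan theorem. Its minimal operator is bounded below, so the limit point case holds at $+\infty$ \cite{Ha}. Thus $m_+=m$.

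To bound $q$, enlarge $h$ so that, for $|k|>h$, we have $\widehat m(-k)\ne\widehat m(k)$, and $\im\widehat m(-k)>0$ when $\im k>0$. Put
\[
f(x,k)=c(x,-k^2)+\widehat m(k)s(x,-k^2),\qquad g(x,k)=\frac{f(x,k)f(x,-k)}{\widehat m(-k)-\widehat m(k)} .
\]
For $k$ in the open first quadrant, $f(\cdot,k)\in L^2(\R_+)$ and
\begin{align*}
\im(f'\bar f)(x,k)&=-\im(k^2)\int_x^\infty|f(t,k)|^2dt<0,\\
\im(f'\bar f)(x,-k)&=\im\widehat m(-k)+\im(k^2)\int_0^x|f(t,-k)|^2dt>0 .
\end{align*}
Since $1/g=(f'/f)(x,-k)-(f'/f)(x,k)$, we get $\im g<0$. The function $g$ is odd in $k$ and real for real $k$. So $\im g\le0$ whenever $\im k>0$ and $|k|>h$.

Expand $g=\sum_{j\text{ odd}}g_j(x)k^{-j}$. The inequality $|\sin j\vartheta|\le j\sin\vartheta$ on $(0,\pi)$ gives
\be\label{eq:typ}
|g_jR^{-j}-g_{-j}R^j|\le j\,(g_1R^{-1}-g_{-1}R),\qquad(j\ge1,\ R>h).
\ee
Letting $R\to\infty$, we see that $g_{-j}=0$ for $j\ge3$. As a product of two solutions divided by their Wronskian, $g$ satisfies $g'^2-2gg''+4(q+k^2)g^2=1$. Comparing coefficients and using \eqref{eq:typ} for the sign of $g_1$, we find $g_{-1}=0$, $g_1=\frac12$ and $g_3=-q/4$. Now \eqref{eq:typ} with $j=3$ yields $|q(x)|\le6h^2$.
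\end{proof}

\end{document}
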